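\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\fh}{\widehat f_{j,n}}
\newcommand{\ft}{\widetilde f_{j,n}}
\newcommand{\fb}{\breve f_{j,n}}
\newcommand{\fN}{\breve f_{N,\lambda}}

\title{A Short Proof of Uniform Gaussian Approximation\\
for Nonparametric Bayesian Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shang, Hao and Cheng showed that when a large regression sample is split into
subsamples, all the local posteriors are simultaneously close in total variation to
explicit Gaussian processes. We give a short, elementary proof, with a smaller error
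bound and under weaker conditions. It rests on a consequence of Jensen's inequality:
if two nonnegative losses agree up to a relative error $\delta$, their posteriors are
within $2\delta\log(1/Z)$ of each other, where $Z$ is the normalizing constant of the
first. No posterior contraction theory is needed. The same estimates give the optimal
rate of the aggregated mean, and the credibility and coverage of the aggregated ball.
\end{abstract}

\section{Introduction}

A sample too large for one machine is often split into pieces, which are analyzed
separately and then recombined. For kernel ridge regression, averaging the local
estimates keeps the optimal rate if there are not too many pieces \cite{ZDW15,LGZ17}.
A Bayesian analysis must also recombine statements of uncertainty. This has been
studied in the white noise model \cite{SvZ19} and in Gaussian process regression
\cite{SHC,HHS22}.

The theory of Shang, Hao and Cheng \cite{SHC} is built on their Theorem 4.1, which
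approximates all local posteriors at once, in total variation, by Gaussian processes
with independent Fourier coefficients. Its proof extends the single-sample argument of
\cite{SC14}. It first confines the posteriors to a small ball, through two successive
contraction theorems, and then compares densities on that ball. This takes chaining,
fixed-point arguments, Hellinger tests, small-ball estimates and a Gaussian correlation
inequality. We know of no other proof. The related approximations in \cite{BP15} and
\cite{YBP17} concern Wasserstein and Kolmogorov distances. Is the confinement step
necessary? And how many subsamples does the theorem really allow?

We show that the step can be dropped. The two measures to be compared are obtained by
tilting one prior with two quadratic losses, and these losses agree up to a small
\emph{relative} error on the whole space. Lemma \ref{lem:key} turns such an error
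directly into a total variation bound. What remains is an integration by parts, a
standard bound for the smoothing spline, and a product of one-dimensional Gaussian
integrals. The resulting bound improves that of \cite{SHC} by a power of the sample
size and is valid for any number of subsamples.

Several ingredients have precedents. Under the hypothesis of Lemma \ref{lem:key},
Huggins, Campbell and Broderick \cite[Proposition 2.1]{HCB16} compare the two
normalizing constants. Our lemma combines that comparison with the observation that
the two densities have a common minorant. The stability bounds of \cite{S20,CL25}
apply to additive perturbations, but carry a factor $1/Z$, which is exponentially
large here. Comparing empirical and population norms through the empirical
distribution function is classical in spline theory \cite{C84,EL09}. The inner
product and the linearization of the spline come from \cite{SC13}, and expansions of
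averaged estimators like the one in Appendix \ref{app:mean} appear in
\cite{ZDW15,LGZ17}. The aggregation formulas, and the plan of the coverage argument,
are those of \cite{SHC}.

Section \ref{sec:ill} presents the lemma with a finite-dimensional example, and
Section \ref{sec:frame} sets up the model. Section \ref{sec:main} states the
approximation theorem and its consequences for aggregation. All proofs are in the
Appendix, and the main theorem needs only Appendix \ref{app:main}.

\section{Comparing Two Posteriors: An Illustration}\label{sec:ill}

Write $\TV(P,Q)=\sup_S|P(S)-Q(S)|$. For a probability measure $\Pi$ and a measurable
function $U$ with values in $[0,\infty)$, let $\Pi_U$ be the probability measure whose
$\Pi$-density is proportional to $e^{-U}$.

\begin{lemma}\label{lem:key}
Suppose that $|U'-U|\le\delta U$ everywhere, with $0\le\delta\le1$, and let
$Z=\int e^{-U}d\Pi$. Then
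\[
\TV(\Pi_{U'},\Pi_U)\le 1-Z^{2\delta}\le2\delta\log(1/Z).
\]
\end{lemma}

Consider linear regression in $\mathbb R^d$ with unit noise variance, prior $N(0,I)$,
least squares estimate $\widehat\theta$, and a normalized Gram matrix
$\widehat\Sigma$ within $\delta$ of $I$ in operator norm. The posterior is $\Pi_{U'}$
with $U'=\frac n2(\theta-\widehat\theta)^\top\widehat\Sigma(\theta-\widehat\theta)$.
Replacing $\widehat\Sigma$ by $I$ gives a loss $U$ for which $\Pi_U$ has independent
coordinates. Since $2\log(1/Z)=d\log(1+n)+\frac{n}{n+1}|\widehat\theta|^2$, the
replacement costs at most $\delta\{d\log(1+n)+|\widehat\theta|^2\}$ in total
variation. The nonparametric proof is the same, with an inverse bandwidth in the role
of $d$.

\section{The Nonparametric Bayesian Framework}\label{sec:frame}

We observe $Y_i=f_0(X_i)+\epsilon_i$, $1\le i\le N$. The $\epsilon_i$ are iid
$N(0,1)$. The $X_i$ are iid, independent of the errors, with a density on
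$\mathbb I=(0,1)$ bounded away from $0$ and $\infty$. Independently of the data, the
indices are split into sets $I_1,\dots,I_s$ of size $n=N/s$. We write $\D_j$ for the
$j$th subsample and $\D$ for the full sample.

Fix an integer $m\ge1$ and $\beta>1$, and put
\[
p=2m+\beta,\qquad L=\log(2s),\qquad \lambda=h^{2m}\quad(0<h\le1).
\]
On the Sobolev space $S^m(\mathbb I)$ of order $m$ define
\[
V(f,g)=E\{f(X)g(X)\},\qquad J(f,g)=\int_0^1f^{(m)}g^{(m)},\qquad
\langle f,g\rangle=V(f,g)+\lambda J(f,g).
\]
Let $\|g\|^2=\langle g,g\rangle$ and $\|g\|_2^2=V(g,g)$. The prior is defined through
the usual eigenbasis \cite[Proposition 2.2]{SC13}. This is a complete $V$-orthonormal
system $\varphi_\nu$ that diagonalizes $J$, with eigenvalues $\rho_\nu=0$ for
$\nu\le m$ and $\rho_\nu\asymp\nu^{2m}$ for $\nu>m$. With $g_\nu=V(g,\varphi_\nu)$ we
have $\|g\|^2=\sum_\nu(1+\lambda\rho_\nu)g_\nu^2$.

Under $\Pi$ the coefficients $f_\nu$ are independent $N(0,\tau_\nu^{-2})$. Here
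$\tau_\nu^2=\rho_\nu^{1+\beta/(2m)}$ for $\nu>m$, and $\tau_1,\dots,\tau_m$ are fixed
positive constants, as in \cite{SC14} and the supplement of \cite{SHC} (see also
Remark \ref{rem:null}). Thus $\tau_\nu^2\asymp\nu^p$, and $\Pi$ is carried by
$S^m(\mathbb I)$. Each machine uses the prior proportional to
$e^{-n\lambda J(f,f)/2}d\Pi(f)$, so that
\[
dP(f|\D_j)\propto e^{n\ell_{jn}(f)}d\Pi(f),\qquad
\ell_{jn}(f)=-\frac1{2n}\sum_{i\in I_j}(Y_i-f(X_i))^2-\frac\lambda2J(f,f).
\]
We take $n\ge m$, so that the smoothing spline $\fh=\arg\max\ell_{jn}$ is almost
surely well defined. The \emph{oracle} posterior $P(\cdot|\D)$ is the case $s=1$, with
the same $\lambda$.

The true function has coefficients $f_\nu^0$ satisfying
\[
\text{Condition (\textbf S):}\qquad
\sum_\nu(f_\nu^0)^2\rho_\nu^{(p-1)/(2m)}<\infty,
\quad\text{equivalently}\quad\sum_\nu\nu^{p-1}(f_\nu^0)^2<\infty .
\]
Limits are taken as $N\to\infty$, and $O_P$, $o_P$ refer to sampling under $f_0$.
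Implied constants do not depend on $N$, $s$, $j$ or $\nu$.

\section{Main Results}\label{sec:main}

\subsection{Uniform Gaussian approximation}\label{sec:ubvm}

The approximating measures are
\[
dP_{0j}(f)\propto\exp\Big(-\frac n2\|f-\fh\|^2\Big)d\Pi(f),\qquad1\le j\le s.
\]

\begin{theorem}\label{thm:main}
Assume Condition (\textbf S), $1<\beta<2m+1$ and $h\asymp N^{-1/p}$. Then, for any
sequence $s$,
\begin{equation}\label{eq:main}
\max_{1\le j\le s}\TV\big(P(\cdot|\D_j),P_{0j}\big)
=O_P\big(n^{-1/2}h^{-2}L^{3/2}\big)
=O_P\big(\sqrt s\,N^{-\frac12+\frac2p}L^{3/2}\big).
\end{equation}
\end{theorem}

Theorem 4.1 of \cite{SHC} assumes Condition (\textbf S), $h\asymp N^{-1/p}$ and
\begin{equation}\label{eq:old}
m>1+\tfrac{\sqrt3}2,\qquad1<\beta<2m+\tfrac1{2m}-1,\qquad s=o(N^{(\beta-1)/p}).
\end{equation}
It bounds the same quantity by
$O_P\big(\sqrt s\,N^{-\frac{4m^2+2m\beta-10m+1}{4mp}}(\log N)^{5/2}\big)$. We have
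$L\lesssim\log N$ and
\[
-\frac{4m^2+2m\beta-10m+1}{4mp}=-\frac12+\frac2p+\frac{2m-1}{4mp}.
\]
So \eqref{eq:main} contains that theorem, and gains a factor
$N^{(2m-1)/(4mp)}\log N$.

\begin{remark}\label{rem:null}
The series defining the prior in Section 3 of \cite{SHC} starts at $\nu=m+1$. Read
literally, it sets $f_1=\dots=f_m=0$. Our proof of Theorem \ref{thm:main} covers this
prior too when $f^0_1=\dots=f^0_m=0$. Without that requirement the conclusion can fail
for this prior, as we check at the end of Appendix \ref{app:main}.
\end{remark}

To describe $P_{0j}$, define for $k\in\{n,N\}$
\[
\gamma_{k,\nu}=\frac k{\tau_\nu^2+k(1+\lambda\rho_\nu)},\qquad
a_{k,\nu}=(1+\lambda\rho_\nu)\gamma_{k,\nu},\qquad
\zeta_{l,k}=\sum_\nu\gamma_{k,\nu}^l .
\]
Let $A_k$ multiply the $\nu$th coefficient by $a_{k,\nu}\in(0,1)$. Completing the
square in each coefficient shows that $P_{0j}$ is the law of $\ft+W_n$, where
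\[
\ft=A_n\fh,\qquad W_k=k^{-1/2}\sum_\nu\gamma_{k,\nu}^{1/2}\eta_\nu\varphi_\nu,
\qquad\eta_\nu\ \text{iid }N(0,1).
\]

\subsection{Aggregation of posterior means}\label{sec:mean}

Let $\fb=E\{f|\D_j\}$. The aggregated mean of \cite{SHC} is
$\fN=A_NA_n^{-1}\big(s^{-1}\sum_j\fb\big)$. We study it under
\[
\text{Condition (\textbf R):}\qquad sL^3=o(Nh^4),\qquad s^2L^2=o(Nh^{5/2}).
\]
When $h\asymp N^{-1/p}$, this follows from \eqref{eq:old}, because there
$\beta-1<p-4$ and $\beta-1<p/2-5/4$. The next two theorems therefore contain Theorems
4.2 and 4.3 of \cite{SHC}, without the further restrictions on $\beta$ and $s$ imposed
in those results.

\begin{theorem}\label{thm:mean}
Assume the hypotheses of Theorem \ref{thm:main} and Condition (\textbf R), and put
$e_N=L/(nh^{3/2})$. Then
\[
\max_j\|\fb-\ft\|=O_P(e_N),\qquad\|\fN-E\{f|\D\}\|=O_P(e_N),
\]
and $\|\fN-f_0\|_2=O_P\big(N^{-(p-1)/(2p)}\big)$.
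\end{theorem}

\subsection{Aggregation of credible balls}\label{sec:ball}

Fix $\alpha\in(0,1)$, and define $r_{j,n}$ by
$P(\|f-\fb\|_2\le r_{j,n}|\D_j)=1-\alpha$. The aggregated ball of \cite{SHC} is
$R_N=\{f:\|f-\fN\|_2\le r_N\}$, where
\begin{equation}\label{eq:radius}
Nr_N^2=\zeta_{1,N}+\sqrt{\frac{\zeta_{2,N}}{\zeta_{2,n}}}
\Big(\frac ns\sum_{j=1}^sr_{j,n}^2-\zeta_{1,n}\Big).
\end{equation}

\begin{theorem}\label{thm:ball}
Under the hypotheses of Theorem \ref{thm:mean}, $P(R_N|\D)=1-\alpha+o_P(1)$ and
$P_{f_0}(f_0\in R_N)\to1$. The ratio of $r_N$ to the oracle radius tends to $1$ in
probability.
\end{theorem}

\section{Conclusions}

Uniform Gaussian approximation needs two inputs: a relative error bound between two
norms, and a bound on the logarithm of a normalizing constant. The form of the prior
enters only through the second. The argument does rely on the log-likelihood being
quadratic, so it does not replace the treatment of exponential families in
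\cite{SC14}. We have not revisited the results of \cite{SHC} on weaker norms and
linear functionals.

\appendix
\section{Appendix}

We use two classical inequalities. The first is Sobolev interpolation
\cite[Theorem 5.2]{AF03}, which is trivial for $m=1$: for $g\in S^m(\mathbb I)$ and
$0<h\le1$,
\begin{equation}\label{eq:interp}
\int_0^1(g')^2\le C_mh^{-2}\Big(\int_0^1g^2+h^{2m}J(g,g)\Big).
\end{equation}
The second is the Dvoretzky--Kiefer--Wolfowitz inequality \cite{M90}: the empirical
distribution function $\widehat F$ of $n$ independent draws from $F$ satisfies
$P(\|\widehat F-F\|_\infty>t)\le2e^{-2nt^2}$ for all $t>0$.

\subsection{Proofs for Sections \ref{sec:ill} and \ref{sec:ubvm}}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:key}]
By Jensen's inequality,
\[
\int e^{-(1-\delta)U}d\Pi\le Z^{1-\delta},\qquad
\int e^{-(1+\delta)U}d\Pi\ge Z^{1+\delta}.
\]
Both $U$ and $U'$ lie between $(1-\delta)U$ and $(1+\delta)U$. Hence the densities of
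$\Pi_U$ and $\Pi_{U'}$ are both at least $e^{-(1+\delta)U}/Z^{1-\delta}$. This
function has integral at least $Z^{2\delta}$, so
$\TV\le1-Z^{2\delta}\le2\delta\log(1/Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\langle f,g\rangle_{j,n}=n^{-1}\sum_{i\in I_j}f(X_i)g(X_i)+\lambda J(f,g)$, with
norm $\|\cdot\|_{j,n}$. Since $\ell_{jn}$ is quadratic with maximizer $\fh$, we have
$\ell_{jn}(f)=\ell_{jn}(\fh)-\frac12\|f-\fh\|_{j,n}^2$. Therefore
\[
P(\cdot|\D_j)=\Pi_{U_j'},\quad P_{0j}=\Pi_{U_j},\qquad\text{where}\quad
U_j'=\frac n2\|f-\fh\|_{j,n}^2,\quad U_j=\frac n2\|f-\fh\|^2 .
\]

\emph{Step 1: the relative error.}
We have $\|g\|_\infty^2\le\int g^2+\int|(g^2)'|$. So \eqref{eq:interp},
Cauchy--Schwarz and the lower bound on the design density give a constant $\kappa$
with
\begin{equation}\label{eq:kappa}
\int_0^1|(g^2)'|\le\kappa h^{-1}\|g\|^2,\qquad
\|g\|_\infty^2\le\kappa h^{-1}\|g\|^2 .
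\end{equation}
Let $F$ be the distribution function of $X$ and $F_j$ its empirical version on $I_j$.
Put $\delta=\kappa h^{-1}\max_j\|F_j-F\|_\infty$. Integration by parts gives, for all
$g$ and $j$,
\begin{equation}\label{eq:norms}
\big|\|g\|_{j,n}^2-\|g\|^2\big|=\Big|\int_0^1(F_j-F)(g^2)'\Big|\le\delta\|g\|^2 .
\end{equation}
Thus $|U_j'-U_j|\le\delta U_j$. By the Dvoretzky--Kiefer--Wolfowitz inequality and a
union bound,
\begin{equation}\label{eq:delta}
\delta=O_P\big(h^{-1}\sqrt{L/n}\big).
\end{equation}
Let $\mathcal E=\{\delta\le1/2\}$. Off $\mathcal E$, every total variation distance is
at most $2\delta$. On $\mathcal E$ we apply Lemma \ref{lem:key}, using
$U_j\le n\|\fh-f_0\|^2+n\|f-f_0\|^2$ to bound its $Z$ from below. This gives
\begin{equation}\label{eq:reduce}
\TV\big(P(\cdot|\D_j),P_{0j}\big)\le2\delta\big(n\|\fh-f_0\|^2+\Lambda\big),
\qquad\Lambda=-\log\int e^{-n\|f-f_0\|^2}d\Pi(f).
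\end{equation}
By \eqref{eq:delta}, it remains to show that both terms in the last parentheses are
$O_P(L/h)$ on $\mathcal E$, uniformly in $j$.

\emph{Step 2: the spline.}
Let $K_x$ represent evaluation at $x$ in $\langle\cdot,\cdot\rangle$, so that
$\|K_x\|^2\le\kappa/h$ by \eqref{eq:kappa}. Stationarity of $\ell_{jn}$ at $\fh$ says
that, for all $g$,
\begin{equation}\label{eq:normal}
\langle\fh-f_0,g\rangle_{j,n}=\langle\xi_j-b,g\rangle,\qquad
\xi_j=\frac1n\sum_{i\in I_j}\epsilon_iK_{X_i},\quad
b=\sum_\nu\frac{\lambda\rho_\nu f_\nu^0}{1+\lambda\rho_\nu}\varphi_\nu .
\end{equation}
Taking $g=\fh-f_0$ gives $\|\fh-f_0\|\le2\|\xi_j\|+2\|b\|$ on $\mathcal E$.

Put $\theta=(p-1)/(2m)\in[1,2]$. As $x^2/(1+x)\le x^\theta$ for $x\ge0$, Condition
(\textbf S) yields
\[
\|b\|^2\le\sum_\nu(\lambda\rho_\nu)^\theta(f_\nu^0)^2\lesssim h^{p-1}\lesssim(nh)^{-1}.
\]
Given the design, $nh\|\xi_j\|^2/\kappa$ is a nonnegative quadratic form in the
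$\epsilon_i$ with trace at most $1$. It therefore equals $\sum_lw_l\eta_l^2$ with
$\eta_l$ standard normal, $w_l\ge0$ and $\sum_lw_l\le1$. By convexity,
$E\exp\{nh\|\xi_j\|^2/(4\kappa)\}\le Ee^{\eta_1^2/4}=\sqrt2$. Markov's inequality and a
union bound give $\max_j\|\xi_j\|^2=O_P(L/(nh))$. Hence
\begin{equation}\label{eq:spline}
\mathbf 1_{\mathcal E}\max_jn\|\fh-f_0\|^2=O_P(L/h).
\end{equation}

\emph{Step 3: the prior.}
Put $c_\nu=n(1+\lambda\rho_\nu)$, so that $c_\nu\lesssim h^{-p}\{1+(h\nu)^{2m}\}$. The
integral defining $\Lambda$ is a product of one-dimensional Gaussian integrals, and
\begin{equation}\label{eq:Lambda}
\Lambda=\frac12\sum_\nu\log\Big(1+\frac{2c_\nu}{\tau_\nu^2}\Big)
+\sum_\nu\frac{c_\nu\tau_\nu^2}{\tau_\nu^2+2c_\nu}(f_\nu^0)^2 .
\end{equation}
Since $c_\nu/\tau_\nu^2\lesssim(h\nu)^{-p}+(h\nu)^{-\beta}$, the first sum is at most
$h^{-1}\int_0^\infty\log(1+Cx^{-p}+Cx^{-\beta})\,dx$ for some constant $C$. This
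integral is finite because $\beta>1$.

For the second sum, if $h\nu\le1$ then
$\tau_\nu^2\lesssim\nu^p\le h^{-1}\nu^{p-1}$. If $h\nu>1$ then
$c_\nu\lesssim h^{-p}(h\nu)^{p-1}=h^{-1}\nu^{p-1}$. By Condition (\textbf S), the
second sum is at most
\begin{equation}\label{eq:min}
\sum_\nu\min(c_\nu,\tau_\nu^2)(f_\nu^0)^2\lesssim h^{-1}.
\end{equation}
So $\Lambda\lesssim h^{-1}$. With \eqref{eq:delta}, \eqref{eq:reduce} and
\eqref{eq:spline}, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:null}]
If $f_\nu=f_\nu^0=0$ for $\nu\le m$, these indices drop out of \eqref{eq:Lambda}, and
nothing else changes.

For the negative claim take $s=1$, and pass from $f_0=0$ to $f_0=1$ by adding $1$ to
every $Y_i$. The spline moves by the constant $1$, which is orthogonal to the support
of $\Pi$. So $P_{01}$ is unchanged. The posterior, however, is tilted by
$\exp\{\sum_if(X_i)\}$. Under the posterior, $\sum_if(X_i)$ is Gaussian with some
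variance $v$, and the tilt moves its mean by $v$. Conditioning on all coefficients but
the one with $\nu=m+1$ gives
\[
v\ge\frac{\big(\sum_i\varphi_\nu(X_i)\big)^2}
{\tau_\nu^2+N\lambda\rho_\nu+\sum_i\varphi_\nu(X_i)^2}
\ \overset d\longrightarrow\ \chi_1^2 .
\]
The two posteriors are at distance at least $2\Phi(\sqrt v/2)-1$, where $\Phi$ is the
standard normal distribution function. They cannot both approach $P_{01}$.
\end{proof}

\subsection{Proofs for Section \ref{sec:mean}}\label{app:mean}

Write $\gamma_\nu=\gamma_{N,\nu}$. Then
$\gamma_\nu^{-1}-1\asymp(h\nu)^p+(h\nu)^{2m}\mathbf 1_{\nu>m}$, which implies
\begin{equation}\label{eq:zeta}
1-\gamma_\nu\lesssim\min\{1,(h\nu)^{2m}\},\qquad
\zeta_{1,N}\asymp\zeta_{2,N}\asymp\zeta_{1,N}-\zeta_{2,N}\asymp h^{-1}.
\end{equation}
For the lower bounds, keep only the terms with $1\le h\nu\le2$, where $\gamma_\nu$ is
bounded away from $0$ and $1$. Condition (\textbf R) gives $n\to\infty$,
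$P_{f_0}(\mathcal E)\to1$, and
\begin{equation}\label{eq:eN}
ne_N^2=o(1),\qquad Ne_N^2=o(h^{-1/2}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Work on $\mathcal E$. Define the self-adjoint operator $\Delta_j$ by
$\langle f,g\rangle_{j,n}=\langle f+\Delta_jf,g\rangle$. By \eqref{eq:norms} its norm
is at most $\delta$. Under the posterior, the derivative of the conditional
log-density of $f_\nu$, given the other coefficients, has mean zero. That is,
$\tau_\nu^2(\fb)_\nu+n\langle\fb-\fh,\varphi_\nu\rangle_{j,n}=0$ for every $\nu$, or
\begin{equation}\label{eq:meaneq}
\fb=A_n\big\{\fh-\Delta_j(\fb-\fh)\big\}.
\end{equation}
Hence $\|\fb-\ft\|\le\delta\|\fb-\fh\|$, and so $\|\fb-\ft\|\le2\delta\|\ft-\fh\|$.
Moreover,
\[
\|\ft-\fh\|\le\|\fh-f_0\|+\|(I-A_n)f_0\|,\qquad
n\|(I-A_n)f_0\|^2=\sum_\nu\frac{c_\nu\tau_\nu^4(f_\nu^0)^2}{(c_\nu+\tau_\nu^2)^2}
\lesssim h^{-1},
\]
by \eqref{eq:min}. Now \eqref{eq:delta} and \eqref{eq:spline} show that
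$\max_j\|\fb-\ft\|$ and $\delta\max_j\|\fb-f_0\|$ are both $O_P(e_N)$.

Equation \eqref{eq:normal} reads $\fh=f_0-b+\xi_j-\Delta_j(\fh-f_0)$. Substituting in
\eqref{eq:meaneq} gives $A_n^{-1}\fb=f_0-b+\xi_j-\Delta_j(\fb-f_0)$. Averaging over
$j$ and applying the contraction $A_N$, we obtain
\[
\|\fN-f^*\|=O_P(e_N),\qquad
f^*=A_N(f_0-b)+T,\qquad T=\frac1N\sum_{i=1}^N\epsilon_iQ_{X_i},
\]
where $Q_x=A_NK_x=\sum_\nu\gamma_\nu\varphi_\nu(x)\varphi_\nu$. The function $f^*$
does not depend on the partition. Comparing with the case $s=1$ proves the second
claim.

The bias $B=A_N(f_0-b)-f_0$ has coefficients $-(1-\gamma_\nu)f_\nu^0$. By
\eqref{eq:zeta} and dominated convergence, since $1<p<4m+1$,
\[
Nh\|B\|_2^2\lesssim\sum_\nu\nu^{p-1}(f_\nu^0)^2
\min\{(h\nu)^{1-p},(h\nu)^{4m+1-p}\}\longrightarrow0 .
\]
The variable $N\|T\|_2^2=N^{-1}\sum_{i,l}\epsilon_i\epsilon_lV(Q_{X_i},Q_{X_l})$ has
mean $\zeta_{2,N}$. Terms indexed by different unordered pairs $\{i,l\}$ are
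uncorrelated. Also $\|Q_x\|_2^2\le\kappa/h$ and
$E\,V(Q_{X_1},Q_{X_2})^2=\zeta_{4,N}\le\zeta_{2,N}$. So its variance is at most
$3\kappa^2/(Nh^2)+2\zeta_{2,N}=o(h^{-2})$. Together with \eqref{eq:eN}, this gives
\begin{equation}\label{eq:loss}
Nh\|\fN-f_0\|_2^2=h\zeta_{2,N}+o_P(1).
\end{equation}
The last claim follows from \eqref{eq:zeta}.
\end{proof}

\subsection{Proofs for Section \ref{sec:ball}}\label{app:ball}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let $k\in\{n,N\}$. Each $\gamma_{k,\nu}$ tends to $1$, so $\zeta_{2,k}\to\infty$. For
a nonrandom function $u$,
\[
k\|W_k+u\|_2^2=\sum_\nu\gamma_{k,\nu}\eta_\nu^2+2kV(W_k,u)+k\|u\|_2^2 .
\]
The first term has mean $\zeta_{1,k}$ and variance $2\zeta_{2,k}$. It is
asymptotically normal by Lyapunov's theorem, because $\gamma_{k,\nu}\le1$. The second
term is centered, with variance at most $4k\|u\|_2^2$. Hence
\begin{equation}\label{eq:clt}
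\sup_z\Big|P\Big(k\|W_k+u\|_2^2\le\zeta_{1,k}+z\sqrt{2\zeta_{2,k}}\Big)-\Phi(z)\Big|
\to0
\end{equation}
along every sequence of functions $u$ with $k\|u\|_2^2=o(\zeta_{2,k}^{1/2})$. The
convergence is thus uniform over $k\|u\|_2^2\le\varepsilon_N\zeta_{2,k}^{1/2}$, for any
$\varepsilon_N\to0$. We may therefore apply it conditionally on the data, to
data-dependent $u$.

Under Condition (\textbf R) the bound \eqref{eq:main} is $o_P(1)$, both for the
subsamples and for the oracle. Take $k=n$ and $u=\ft-\fb$ in \eqref{eq:clt}, as
Theorem \ref{thm:mean} and \eqref{eq:eN} allow. Then
$z_j=(nr_{j,n}^2-\zeta_{1,n})/\sqrt{2\zeta_{2,n}}$ satisfies
$\max_j|\Phi(z_j)-(1-\alpha)|=o_P(1)$. By \eqref{eq:radius}, with
$z_\alpha=\Phi^{-1}(1-\alpha)$,
\begin{equation}\label{eq:rN}
Nr_N^2=\zeta_{1,N}+\sqrt{2\zeta_{2,N}}\;\frac1s\sum_jz_j
=\zeta_{1,N}+\sqrt{2\zeta_{2,N}}\,(z_\alpha+o_P(1)).
\end{equation}
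The oracle radius is the case $s=1$ of this formula, which proves the claim on radii.

Next take $k=N$, and let $u$ be the mean of the oracle's Gaussian approximation minus
$\fN$. Theorem \ref{thm:mean}, applied to the given $s$ and to $s=1$, shows that
$\|u\|=O_P(e_N)$. So $N\|u\|_2^2=o_P(\zeta_{2,N}^{1/2})$ by \eqref{eq:zeta} and
\eqref{eq:eN}. Now \eqref{eq:main}, \eqref{eq:clt} and \eqref{eq:rN} give
$P(R_N|\D)=1-\alpha+o_P(1)$.

Finally, \eqref{eq:loss} and \eqref{eq:rN} yield
\[
Nh\big(r_N^2-\|\fN-f_0\|_2^2\big)=h(\zeta_{1,N}-\zeta_{2,N})+o_P(1).
\]
By \eqref{eq:zeta}, the right side is positive with probability tending to one.
\end{proof}

\end{document}
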